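\documentclass[twocolumn,showpacs,amsmath,amssymb]{revtex4}

\begin{document}

\title{Double parton scattering with exact sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two-parton distributions for all quark flavours and gluons are constructed from given single-parton distributions. They are symmetric and non-negative, factorize at small $x$, and obey the momentum and quark number sum rules exactly. The construction extends to any number of partons. It requires one explicit condition on the input, which is proved for the Les Houches benchmark distributions. The resulting leading-order cross section for double parton scattering is given.
\end{abstract}
\pacs{12.38.-t, 13.85.-t}

\maketitle

\section{\label{sec1}Introduction}

Events with two hard interactions in one hadron collision have been seen at the ISR, the Tevatron and the LHC~\cite{exp}. Their rate depends on the joint distribution of two partons in the proton, which deep inelastic scattering (DIS) does not measure.

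The QCD description of these events started with Refs.~\cite{paver,evol}. Ryskin and Snigirev~\cite{RS} wrote the cross section in terms of DIS distributions as a sum of three terms, in which the parton pair comes from a perturbative splitting in none, one or both of the hadrons (see also Refs.~\cite{split}). The overlap of the last term with single scattering was removed by Diehl, Gaunt and Sch\"onwald~\cite{DGS}, and the splitting is now known at two loops~\cite{DP}. In this letter we address the remaining ingredient, the input two-parton distribution.

For unpolarized partons in the colour singlet channel the cross section is~\cite{DGS}
\begin{equation}
\label{sigma}
\sigma^D_{(A,B)}=\int_{y>b_0/\nu}d^2y\,\{\Gamma(y),\Gamma'(y)\},
\end{equation}
where we abbreviate
\begin{align}
\{X,X'\}={}&\frac m2\sum_{i,j,k,l}\int dx_1dx_2dx_1'dx_2'\,X^{ij}(x_1,x_2)\nonumber\\
&\times\hat\sigma^A_{ik}(x_1,x_1')\,\hat\sigma^B_{jl}(x_2,x_2')\,X'^{kl}(x_1',x_2').
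\end{align}
Here $\Gamma^{ij}$ is the distribution of partons $i,j$ with momentum fractions $x_1,x_2$ and transverse separation $y$, taken at the scales $Q_1,Q_2$ of the subprocesses $A,B$. Primes refer to the second hadron, $\nu=\min(Q_1,Q_2)$ and $b_0=2e^{-\gamma_E}$. The factor $m$ is 1 for identical subprocesses and 2 for different ones.

The $y$-integrated distributions $D^{ij}$ at equal scales are tied to the single distributions $D^i$ by the Gaunt--Stirling sum rules~\cite{GS}, which hold to all orders in QCD~\cite{DPS}. They are the case $n=1$ of
\begin{align}
\label{mom}
&\sum_j\int dx_{n+1}\,x_{n+1}D^{i_1\dots i_nj}
=\Big(1-\sum_{k=1}^nx_k\Big)D^{i_1\dots i_n},\\
\label{num}
&\int dx_{n+1}\big(D^{i_1\dots i_nq}-D^{i_1\dots i_n\bar q}\big)\nonumber\\
&\qquad=\Big(N_q-\sum_{k=1}^n(\delta_{i_kq}-\delta_{i_k\bar q})\Big)D^{i_1\dots i_n},
\end{align}
with $N_u=2$, $N_d=1$ and $N_q=0$ otherwise. The case $n=2$ was derived in Ref.~\cite{FG}.

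The input $D^{ij}=D^iD^j$ of Ref.~\cite{RS} violates both rules. It leaves, for instance, a net number of two $u$ quarks after a $u$ quark has been removed. Later inputs have solved the problem in part. Those of Refs.~\cite{GS,DGLPS,FGS} contain all flavours but are approximate, with an accuracy of about 10\% in Ref.~\cite{DGLPS}. That of Ref.~\cite{GL} is exact in one argument, but is neither symmetric nor positive. That of Ref.~\cite{gluon} is exact and symmetric, but has no quarks and does not factorize at small $x$. Models of the Fock state~\cite{KW,valon} obey the sum rules automatically, but the single distributions are then an output of the model. The lack of an exact solution for prescribed quark and gluon distributions was stressed in Ref.~\cite{DGLPS}, and we know of none given since.

We construct such a solution, for all $n$ at once, in Sec.~\ref{sec2}. In Sec.~\ref{sec3} we prove that it factorizes at small $x$ and verify its condition of validity for a standard input. We also show that, without this condition, a non-negative solution still exists for monotonic input distributions.

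\section{\label{sec2}Cascade representation}

At the reference scale $\mu$ we write
\begin{equation}
\label{input}
D^g=g,\qquad D^{\bar q}=s_q,\qquad D^q=v_q+s_q .
\end{equation}
Only $v_u$ and $v_d$ are non-zero, so the strange sea is symmetric, as in Ref.~\cite{DGLPS}. We assume that $p_1=p_2=v_u/2$ and $p_3=v_d$ are probability densities and that the total momentum is one. On $0<x\le1$ we take $g$ to be continuous, and positive for $x<1$. We take $s_q$ to be continuously differentiable and non-increasing, with $s_q(1)=0$. All these functions are number densities, not multiplied by $x$.

Consider any statistical ensemble of parton configurations (``events'') with three properties:

(i) each event consists of three valence quarks $uud$, gluons and $q\bar q$ pairs;

(ii) its momentum fractions add up to one;

(iii) the ensemble is invariant under exchanging the quark and antiquark momenta within any one pair.

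Let $D^{i_1\dots i_n}$ be the mean density of ordered sets of $n$ distinct partons. An event has at most $1/\epsilon$ partons above any fraction $\epsilon$, so these densities are integrable away from $x_k=0$. They are symmetric and non-negative, and they vanish for $\sum x_k>1$.

Property (ii) gives Eq.~(\ref{mom}), since the unobserved partons carry $1-\sum x_k$ in every event. In Eq.~(\ref{num}), the pairs that contain none of the first $n$ partons cancel at each $x_{n+1}$ by (iii). There remain three valence quarks and at most $n$ pairs, so the integral converges absolutely. These partons carry the net flavour $N_q$, and removing the $n$ observed ones gives the right-hand side.

The problem is therefore to find such an ensemble whose single distributions are exactly those of Eq.~(\ref{input}).

We first draw the valence fractions from a joint density $w(\xi_1,\xi_2,\xi_3)$ on $\sum\xi_\alpha\le1$ with marginals $p_\alpha$. If the $p_\alpha$ are smooth and convex, with $p_\alpha(1)=p_\alpha'(1)=0$, an explicit choice is
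\begin{equation}
\label{val}
\xi_\alpha=l_\alpha u_\alpha .
\end{equation}
Here $(u_1,u_2,u_3)$ is uniform on the triangle $\sum u_\alpha=1$, and the $l_\alpha\in(0,1)$ are independent with densities $l^2p_\alpha''(l)/2$. Since $u_\alpha$ has density $2(1-u)$, the density of $\xi_\alpha$ is $\int_\xi^1(l-\xi)p_\alpha''(l)\,dl=p_\alpha(\xi)$, the standard representation of a convex function~\cite{will}. Any other $w$ with the same marginals may be used.

The remaining momentum $R_0=1-\sum\xi_\alpha$ is shared among flavourless ``clusters'', which are single gluons and $q\bar q$ pairs. Their required densities in the total fraction $l$ are
\begin{equation}
\label{rho}
\rho_g=g,\qquad \rho_q(l)=-l\,s_q'(l),\qquad \rho=\rho_g+\sum_q\rho_q .
\end{equation}
Each pair divides its momentum uniformly, independently of everything else. Either member then has the density $\int_x^1\rho_q\,dl/l=s_q(x)$, and (iii) holds. The two members have the joint density $-s_q'(x_1+x_2)$, which is the correlation term of Ref.~\cite{GS}. We denote by
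\begin{equation}
M(x)=\int_0^xl\,\rho(l)\,dl
\end{equation}
the mean momentum of clusters softer than $x$. The ordinary momentum sum rule says that $M(1)=\langle R_0\rangle$, where the brackets denote the average over events.

Our condition on the input is
\begin{align}
\label{cond}
&\Delta(x)\equiv M(x)-\langle\min(R_0,x)\rangle>0\quad(0<x<1),\nonumber\\
&\int_{1/2}^1\frac{(1-x)\rho(x)}{\Delta(x)}\,dx<\infty .
\end{align}
With $a_+=\max(a,0)$ one may also write
\begin{equation}
\label{delta2}
\Delta(x)=\langle(R_0-x)_+\rangle-\int_x^1l\,\rho(l)\,dl .
\end{equation}
The condition thus asks that the valence quarks leave enough room for the hard clusters.

We now emit the clusters in order of decreasing $x$. Let $R(x)$ be the momentum left after all emissions above $x$, with $R(1)=R_0$. A cluster of type $c$ is emitted in the interval $dx$ with probability $\rho_c(x)\phi(x,R)\,dx$, where
\begin{align}
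\label{phi}
\phi(x,R)&=\frac{(R-r(x))_+}{Z(x)},\qquad r(x)=\max\Big(x,\frac{M(x)}2\Big),\nonumber\\
Z(x)&=\int dR\,P(x,R)\,(R-r(x))_+ .
\end{align}
The density $P(x,R)$ of $R(x)$ starts from that of $R_0$ and obeys
\begin{align}
\label{master}
-\frac{\partial P(x,R)}{\partial x}=\rho(x)\big[&\phi(x,R+x)P(x,R+x)\nonumber\\
&-\phi(x,R)P(x,R)\big].
\end{align}
Since $r\ge x$, the remainder never becomes negative. Since $\langle\phi\rangle=1$, the cluster densities are exactly $\rho_c$.

Drawing partons successively from the remaining momentum is familiar from {\sc Pythia}~\cite{SS}, and ordering in $x$ was added to that model in Ref.~\cite{FGS}. The new element here is the normalization of the rate by the ensemble average $Z$, which makes the cascade a nonlinear Markov process in the sense of McKean~\cite{mckean}. We have to show that $Z$ never vanishes for $0<x<1$ and that every event uses up all of its momentum.

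Put $h=(R-r)_+\le1-x$ and $\Delta_*=\min(\Delta,M/2)$. Replace $Z$ for the moment by
\begin{equation}
\tilde Z=\max\Big(\int dR\,h\,|P|,\ \Delta_*\Big).
\end{equation}
For any two functions $P_1,P_2$ we have, in the $L^1$ norm in $R$,
\begin{equation}
\Big\|\frac{hP_1}{\tilde Z_1}-\frac{hP_2}{\tilde Z_2}\Big\|
\le\frac{2(1-x)}{\Delta_*}\,\|P_1-P_2\| .
\end{equation}
The right-hand side of Eq.~(\ref{master}) then has the Lipschitz constant $4(1-x)\rho/\Delta_*$. By Eq.~(\ref{cond}) this is integrable on every interval $[\epsilon,1]$, so Picard iteration gives a unique solution for all $x>0$. Once $\tilde Z(x)$ is known, Eq.~(\ref{master}) is a linear master equation with non-negative integrable rates. Hence $P$ is the probability density of a well-defined cascade.

In this cascade $\langle\phi\rangle=Z/\tilde Z\le1$, and therefore
\begin{equation}
\label{loss}
\langle R_0-R(x)\rangle\le\int_x^1l\,\rho(l)\,dl,\qquad \langle R(x)\rangle\ge M(x).
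\end{equation}
Where $r=M/2$ this gives $Z\ge\langle R\rangle-M/2\ge M/2$. Where $r=x$ we average the inequality
\begin{equation}
(R-x)_+\ge(R_0-x)_+-(R_0-R)
\end{equation}
and obtain $Z\ge\Delta$ from Eq.~(\ref{delta2}). Thus $Z\ge\Delta_*>0$ and $\tilde Z=Z$, so we have solved the original equations.

Equality now holds in Eq.~(\ref{loss}), and $\langle R(x)\rangle=M(x)\to0$ as $x\to0$. But $R(x)$ is non-negative and can only decrease along the cascade. It therefore tends to zero with probability one, which is property (ii). This proves that {\it under the condition (\ref{cond}) the cascade reproduces the input (\ref{input}) and gives symmetric, non-negative distributions obeying Eqs.~(\ref{mom}) and (\ref{num}) for every $n$.} They are ordinary functions, because the valence fractions, any finite number of emissions and the divisions of the pairs have a joint density.

Let us write out the two-parton distribution. Denote by $G(x',R'|x,R)$ the Green's function of Eq.~(\ref{master}) at fixed $Z$, and set, for $x'<x$,
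\begin{equation}
\psi(x'|x,R)=\int dR'\,G(x',R'|x,R)\,\phi(x',R').
\end{equation}
Two clusters have the density $\rho_c(l_1)\rho_{c'}(l_2)K(l_1,l_2)$. The function $K$ is symmetric and independent of flavour, and for $l_1>l_2$
\begin{equation}
\label{K}
K(l_1,l_2)=\int dR\,P(l_1,R)\,\phi(l_1,R)\,\psi(l_2|l_1,R-l_1).
\end{equation}
A valence quark and a cluster have the density $p_\alpha(x)\rho_c(l)K_\alpha(x,l)$, where
\begin{equation}
p_\alpha(x)K_\alpha(x,l)=\int d^3\xi\,w\,\delta(x-\xi_\alpha)\,\psi(l|1,R_0).
\end{equation}
Clusters are converted into partons by $E^g(x,l)=g(x)\delta(l-x)$ and $E^q=E^{\bar q}=-s_q'(l)\theta(l-x)$. The input distribution is then
\begin{align}
\label{D0}
D_0^{ij}&(x_1,x_2)=\int dl_1dl_2\,E^i(x_1,l_1)E^j(x_2,l_2)K(l_1,l_2)\nonumber\\
&+\sum_{\alpha\in i}p_\alpha(x_1)\int dl\,E^j(x_2,l)K_\alpha(x_1,l)\nonumber\\
&+\sum_{\beta\in j}p_\beta(x_2)\int dl\,E^i(x_1,l)K_\beta(x_2,l)\nonumber\\
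&+\sum_{\alpha\in i,\ \beta\in j,\ \alpha\ne\beta}w_{\alpha\beta}(x_1,x_2)\nonumber\\
&-\sum_q(\delta_{iq}\delta_{j\bar q}+\delta_{i\bar q}\delta_{jq})\,s_q'(x_1+x_2).
\end{align}
Here $\alpha\in i$ runs over the valence quarks of flavour $i$, and $w_{\alpha\beta}$ is the joint density of $\xi_\alpha$ and $\xi_\beta$.

To obtain the cross section we follow Refs.~\cite{RS,split,DGS}. Let $U_k$ denote the independent leading-order DGLAP evolution of the two partons from the scale $k$ to $Q_1$ and $Q_2$. Define $I=U_\mu D_0$ and $S_k=U_k\Sigma_k$, where
\begin{equation}
\Sigma_k^{ij}=\frac{\alpha_s(k^2)}{2\pi}\sum_a\frac{D^a(x_1+x_2;k^2)}{x_1+x_2}\,
P_{a\to ij}\Big(\frac{x_1}{x_1+x_2}\Big)
\end{equation}
and $P_{a\to ij}$ is the real splitting function. Take
\begin{equation}
\label{Gamma}
\Gamma(y)=T(y)\,I+\frac{\theta(b_0/\mu-y)}{\pi y^2}\,S_{b_0/y},
\end{equation}
with a bounded profile $T\ge0$ of unit integral. One may use the Fourier transform of the squared dipole two-gluon form factor, as in Ref.~\cite{RS}. The function (\ref{Gamma}) obeys the homogeneous evolution equations and has the perturbative limit at small $y$. It is non-negative for $y>b_0/\nu$, where all evolution is upwards.

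Integrating over $y$, with the cutoff applied to the singular term, gives
\begin{equation}
\label{DQ}
D=I+\int_{\mu^2}^{\nu^2}\frac{dk^2}{k^2}\,S_k .
\end{equation}
For $Q_1=Q_2$ this is the solution of the inhomogeneous equation of Refs.~\cite{evol} with the initial value $D_0$. That equation preserves the sum rules~\cite{GS}, so $D$ obeys them exactly at every scale above $\mu$. Inserting Eq.~(\ref{Gamma}) into Eq.~(\ref{sigma}) we find
\begin{align}
\label{final}
\sigma^D_{(A,B)}={}&\{I,I'\}\int_{y>b_0/\nu}d^2y\,T^2(y)\nonumber\\
&+\int_{\mu^2}^{\nu^2}\frac{dk^2}{k^2}\,T\Big(\frac{b_0}k\Big)\big[\{I,S_k'\}+\{S_k,I'\}\big]\nonumber\\
&+\int_{\mu^2}^{\nu^2}\frac{dk^2}{\pi b_0^2}\,\{S_k,S_k'\}.
\end{align}

Equations (\ref{D0}) and (\ref{final}) are the main result. The three lines of Eq.~(\ref{final}) correspond to the $1\times1$, $1\times2$ and $2\times2$ terms of Ref.~\cite{RS}, and the new input enters the first two. The subtraction that removes the overlap with single scattering involves only single distributions, so it is taken over from Refs.~\cite{DGS,DP} unchanged.

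\section{\label{sec3}Discussion and conclusions}

We first show that the product ansatz is recovered where it is expected to hold. Suppose that, as $x\to0$,
\begin{equation}
\label{regge}
g\simeq c_g\,x^{-1-\lambda_g},\qquad -s_q'\simeq c_q\,x^{-2-\lambda_q},
\end{equation}
with all $c$ and $\lambda$ positive, and that $xp_\alpha$ and $x_1x_2w_{\alpha\beta}$ are bounded. {\it Then, for all flavours and uniformly in the ratio $x_1/x_2$,}
\begin{equation}
\label{fact}
\frac{D_0^{ij}(x_1,x_2)}{D^i(x_1)D^j(x_2)}\to1\qquad(x_1,x_2\to0).
\end{equation}
The boundedness assumption holds for Eq.~(\ref{val}). The quantities in question are the densities of the $\ln\xi_\alpha$. Those of the $\ln u_\alpha$ are bounded, and adding the independent $\ln l_\alpha$ cannot raise their maxima.

To prove Eq.~(\ref{fact}), put $Y=R/M$, $\tau=-\ln M$ and $\varepsilon=x/M$. We have $\langle Y\rangle=1$, and $\varepsilon\to0$ by Eq.~(\ref{regge}). Choose $x_0$ so that $\varepsilon\le1/4$ for $x\le x_0$. In this region
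\begin{equation}
\phi=\frac{\phi_0}{1+\eta},\quad \phi_0=(2Y-1)_+,\quad \eta=\langle(1-2Y)_+\rangle .
\end{equation}
Between emissions $dY/d\tau=Y$. Emissions lower $Y$ by $\varepsilon$ and occur at the rate $\phi/\varepsilon$. For a function $V(Y)$ with $V''\le2$, and for any initial condition, we thus have $d\langle V\rangle/d\tau=\langle LV\rangle$ with
\begin{equation}
\label{gen}
LV\le(Y-\phi)V'+\varepsilon\phi .
\end{equation}

An emission needs $Y>1/2$ and leaves $Y>1/4$. An event with $Y<1/4$ has therefore emitted nothing since $x_0$, and so has $R(x_0)<M(x)/4$. The probability $\kappa$ of such events tends to zero, because $R(x_0)$ has a density.

Next take $V_-=(1-Y)_+^2$. For $1/4\le Y\le1$ we have $Y-\phi\ge\min(Y,1-Y)\ge(1-Y)/3$, so
\begin{equation}
\frac{d\langle V_-\rangle}{d\tau}\le-\frac23\langle V_-\rangle+\kappa+\varepsilon .
\end{equation}
Hence $\langle V_-\rangle\to0$. Since $(1-2Y)_+\le V_-$, also $\eta\to0$.

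Finally take $V=(Y-1)^2$. Using $0\le\phi_0-\phi\le\eta\phi_0$ and $\phi_0\le1+2|Y-1|$ in Eq.~(\ref{gen}) gives
\begin{equation}
LV\le-\tfrac23V+\theta(\tfrac14-Y)+\delta\,(1+V),\qquad\delta=5\eta+2\varepsilon .
\end{equation}
We lower $x_0$ until $\delta\le1/6$ below it. Then
\begin{equation}
\label{drift}
LV\le-\tfrac12V+\theta(\tfrac14-Y)+\delta .
\end{equation}
This has three consequences. In the full ensemble $\langle V\rangle\to0$. In a cascade started at or above $x_0$ with any $R$, the mean of $V$ is bounded below $x_0$ by a fixed constant. In a cascade started at $l_1\le x_0$ with $Y>1/4$, it never exceeds its initial value by more than $2\bar\delta$, where $\bar\delta=\sup_{x\le l_1}\delta$.

We apply the last statement just after the emission at $l_1$ in Eq.~(\ref{K}). With $|\phi-1|\le2|Y-1|+\eta$ and $\langle\phi\rangle=1$ we obtain, for all $l_2<l_1\le x_0$,
\begin{align}
|K-1|&\le2\langle\phi\,|Y-1|\rangle+O(\bar\delta^{1/2})\nonumber\\
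&\le2\langle V\rangle^{1/2}+4\langle V\rangle+O(\bar\delta^{1/2}),
\end{align}
where the averages are taken at $l_1$. So $K\to1$ when both arguments tend to zero. This estimate and the second consequence also show that $K$ and $K_\alpha$ are bounded whenever a cluster argument is below $x_0$.

Now return to Eq.~(\ref{D0}). The regions with all cluster arguments above $x_0$ give bounded integrals, since an event has at most $1/x_0$ such clusters. As $x\to0$ the weight $E^i(x,l)\,dl/D^i(x)$ concentrates at $l\to0$, and its integral tends to one. The first term divided by $D^iD^j$ therefore tends to one. The other four terms are $O(D^j/x_1)$, $O(D^i/x_2)$, $O(1/(x_1x_2))$ and $O((x_1x_2)^{-1-\lambda_q/2})$. All are negligible by Eq.~(\ref{regge}), which proves Eq.~(\ref{fact}).

We turn to the condition (\ref{cond}) and check it for the Les Houches benchmark input~\cite{LH} at $\mu^2=2$~GeV$^2$:
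\begin{align}
&xv_u\propto x^{0.8}(1-x)^3,\qquad xv_d\propto x^{0.8}(1-x)^4,\nonumber\\
&xg=1.7\,x^{-0.1}(1-x)^5,\qquad xs_d=c\,x^{-0.1}(1-x)^6,\nonumber\\
&s_u=(1-x)s_d,\qquad s_s=0.2\,(s_u+s_d).
\end{align}
The constant $c\simeq0.19399$ is fixed by the momentum sum rule.

Let $(u_1,u_2,u_3,u_0)$ have the Dirichlet density proportional to $(u_1u_2u_3)^{-0.2}u_0^{1.4}$ on $\sum u=1$, a form familiar from Ref.~\cite{KW}. Take $\xi_1=u_1$, $\xi_2=u_2$ and $\xi_3=lu_3$, with an independent $l$ of density $4.8\,l^{3.8}$. The marginals are proportional to $\xi^{-0.2}(1-\xi)^3$ and to $\xi^{-0.2}\int_\xi^1(l-\xi)^3dl$, as required. Further, $M(1)=1-\frac13-\frac4{29}>0.528$ and
\begin{align}
x\rho=x^{-0.1}\big\{&1.7(1-x)^5+1.2c\,(1-x)^5(1.1+4.9x)\nonumber\\
&+1.2c\,(1-x)^6(1.1+5.9x)\big\}.
\end{align}
Each term decreases with $x$, so $M$ is concave. The sum is less than $3.15\,x^{-0.1}(1-x)^5$, which gives
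\begin{equation}
\label{tail}
\int_x^1l\,\rho(l)\,dl\le0.57\,(1-x)^6\qquad(x\ge\tfrac12).
\end{equation}
In particular $M(1/2)>0.519$. By concavity $M(x)>x$, and hence $\Delta>0$, for $0<x\le1/2$.

For $x\ge1/2$ we use $R_0\ge u_0$. The density of $u_0$ is $u^{1.4}(1-u)^{1.4}/B(2.4,2.4)$. Since $B(2.4,2.4)<1/6$, it is at least $1.5\,(1-u)^{1.4}$ for $u\ge1/2$. Thus $\langle(R_0-x)_+\rangle\ge0.18\,(1-x)^{3.4}$, while the bound (\ref{tail}) is at most $0.1\,(1-x)^{3.4}$. We obtain
\begin{equation}
\Delta(x)\ge0.08\,(1-x)^{3.4}\qquad(x\ge\tfrac12),
\end{equation}
and both parts of Eq.~(\ref{cond}) hold. So do the assumptions of Eq.~(\ref{fact}), with boundedness following as for Eq.~(\ref{val}).

If one asks only for existence, neither the condition (\ref{cond}) nor a choice of $w$ is needed. {\it Let $v_u$, $v_d$, $g$ and $s_q$ be any non-negative, non-increasing functions obeying the ordinary sum rules, with $g$ and $s_q$ not integrable at $x=0$. Then Eqs.~(\ref{mom}) and (\ref{num}) have a symmetric, non-negative solution for all $n$,} possibly containing $\delta$-like terms.

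The proof rests on a theorem of Wang and Wang~\cite{WW}. Take finitely many non-increasing probability densities with supports $[0,b_k]$ and means $m_k$. If $\max b_k\le\sum m_k$, there are random variables with these densities whose sum is constant.

Choose levels $a_k$ with $\int_0^1\min(g,a_k)\,dx=k$. The horizontal slices $\min(g,a_k)-\min(g,a_{k-1})$ are non-increasing probability densities that add up to $g$. Slice each $s_q$ in the same way. Form a list of the three $p_\alpha$, the gluon slices and two copies of each sea slice. Its means add up to one.

Keep the first $N$ entries and replace the rest by one uniform density on $[0,2t_N]$, where $t_N$ is their total mean. Once $t_N\le1/2$ the theorem applies, and the first $N$ variables have a sum of at most one. Probability measures on $[0,1]^{\mathbb N}$ form a weakly compact set, so a subsequence converges as $N\to\infty$. The limit has the listed marginals, and all its partial sums are at most one. The full sum has mean one and therefore equals one with probability one. We call the two copies of each sea slice a pair, and decide by an independent fair coin which is the quark. This ensemble has the properties (i)--(iii), which completes the proof.

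The results have some limits. The sum rules do not determine $D^{ij}$ uniquely, so Eq.~(\ref{D0}) is a consistent model input and not a prediction of QCD. The density $w$, the threshold $r$ and the transverse shape (\ref{Gamma}) are choices. Equations (\ref{Gamma})--(\ref{final}) are of leading order: the $\overline{\rm MS}$ distribution differs from the cutoff integral of $\Gamma$ by $O(\alpha_s)$ and power corrections~\cite{DGLPS}. Spin and colour correlations and an asymmetric strange sea are not included. For other parametrizations the condition (\ref{cond}) has to be checked, and we have not evaluated Eq.~(\ref{final}) numerically.

In summary, prescribed quark and gluon distributions satisfying Eq.~(\ref{cond}) can be extended to symmetric, non-negative multiparton distributions with exact momentum and number sum rules. The extension needs only the solution of the single equation (\ref{master}) and its Green's function. The two-parton input obtained in this way reduces to the usual product at small $x$, and it leads to the cross section (\ref{final}).

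\end{document}
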